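\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\begin{center}
{\Large\bf On the number of $(s,t)$-core partitions with distinct parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Straub asked for the number $N(s,t)$ of $(s,t)$-core partitions with distinct parts. For all coprime $s<t$, we show that $N(s,t)\le t^3\binom{s+t}{s}^{1/2}$, and we find the order of magnitude of $\frac12\log\binom{s+t}{s}-\log N(s,t)$ up to an error $O(\log t)$. We also obtain an asymptotic formula for $N(s,ms+d)$ for every even $d$, and we prove that no convergent D-finite series has the numbers $N(s,t)$ as its coefficients at coprime pairs.

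\section{Introduction}

A {\em partition} $\lambda=(\lambda_1,\ldots,\lambda_k)$ is a finite, possibly empty, weakly decreasing sequence of positive integers. Its {\em Young diagram} has $\lambda_i$ left-aligned boxes in row $i$. The {\em hook length} of a box counts that box, the boxes to its right and the boxes below it. The hook lengths in the first column form the {\em $\beta$-set} $\beta=\beta(\lambda)$, and every finite set of positive integers is the $\beta$-set of exactly one partition. The parts of $\lambda$ are distinct if and only if $\beta$ contains no two consecutive integers.

A partition is an {\em $s$-core} if none of its hook lengths is divisible by $s$. Equivalently, $x-s\in\beta$ whenever $x\in\beta$ and $x\ge s$. It is an {\em $(s,t)$-core} if it is both an $s$-core and a $t$-core. Anderson \cite{And} proved that there are $\frac1{s+t}\binom{s+t}{s}$ such partitions when $s$ and $t$ are coprime.

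Let $N(s,t)$ be the number of $(s,t)$-cores with distinct parts. Straub \cite{Str} and Xiong \cite{Xio} showed that $N(s,s+1)$ is a Fibonacci number, and the cases $t=ms\pm1$ were settled in \cite{Str,NS}. Straub asked for $N(s,t)$ for all coprime pairs, and conjectured that $N(s,s+2)=2^{s-1}$ for odd $s$. Yan, Qin, Jin and Zhou \cite{YQJZ} proved this and found the largest size of these partitions; see \cite{BNY,Par,ZZ} for other proofs of the count. Recently Aydemir found the largest size for all coprime pairs \cite{Ay1}, and the generating functions of $N(s,ms\pm2)$ and $N(s,ms\pm3)$ \cite{Ay2}. As noted in \cite[Remark 5]{Ay2}, that method does not extend to $t=ms\pm d$ with $d\ge4$.

We study $N(s,t)$ for arbitrary coprime integers $2\le s<t$. Our first result says that it never exceeds the square root of Anderson's number by more than a polynomial factor.

\begin{theorem}\label{thA}
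We have $N(s,t)\le t^3\binom{s+t}{s}^{1/2}$.
\end{theorem}

How close this is to the truth depends on the odd values of $bt-cs$. Define
\[
\omega=\omega(s,t)=\min\left\{\frac{|bt-cs|}{1+\log(t/s)}+\frac{b}{1+\log b}\ :\ b,c\in\Z,\ b\ge1,\ bt-cs\text{ odd}\right\}.
\]
The following is our main result.

\begin{theorem}\label{thB}
There are absolute constants $\delta,C>0$ such that, for all coprime $2\le s<t$,
\[
\delta\,\frac{s}{\omega}-C\log t\ \le\ \frac12\log\binom{s+t}{s}-\log N(s,t)\ \le\ C\,\frac{s}{\omega}+C\log t .
\]
\end{theorem}

For example, if $t=s+d$ with $d$ fixed, then $s/\omega$ has order $s$ for odd $d$ and order $\log s$ for even $d$. For consecutive Fibonacci numbers it has order $\sqrt{s\log s}$.

\begin{corollary}\label{cor}
Along a sequence of coprime pairs $s<t$ with $s\to\infty$, we have $\log N(s,t)\sim\frac12\log\binom{s+t}{s}$ if and only if no line $bt-cs=a$, with $a,b,c\in\Z$ and $a$ odd, contains infinitely many of the pairs.
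\end{corollary}

For even differences we obtain exact asymptotics. The family of \cite{YQJZ} turns out to be the only exception to a general law.

\begin{theorem}\label{thC}
Fix an integer $m\ge1$ and an even integer $d\ne0$, with $d\ge4$ if $m=1$. There is a constant $C_{m,d}>0$, given in \eqref{const}, such that
\[
N(s,ms+d)\sim C_{m,d}\left(\frac{(m+1)^{m+1}}{m^m}\right)^{s/2}s^{1-3|d|/4}
\]
as $s\to\infty$ through integers coprime to $d$. In particular, for odd $s$,
\[
N(s,s+4)\sim\frac{768\pi}{(21\pi-64)(64-19\pi)}\cdot\frac{2^s}{s^2}.
\]
\end{theorem}

For $d=\pm2$ this can also be extracted from \cite{Ay2}.

A power series is {\em D-finite} if its partial derivatives span a finite-dimensional space over the rational functions. Anderson's numbers are the coefficients of such a series, as are the usual multiple binomial sums. Straub's problem has no answer of this kind.

\begin{theorem}\label{thD}
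No D-finite series $\sum a(s,t)x^sy^t$ that converges near the origin satisfies $a(s,t)=N(s,t)$ for all coprime $2\le s<t$.
\end{theorem}

We do not determine the best constants in Theorem \ref{thB}. In particular, the exact growth rate of $N(s,s+d)$ for odd $d\ge5$ remains open.

\section{Proof of Theorem \ref{thA}}

In this section we describe our partitions by tilings, and then encode each of them by a word in two ways. Throughout the paper we write
\[
N=N(s,t),\quad n=s+t,\quad B=\binom ns,\quad \rho=\frac ts,\quad
m_x=\left\lfloor\frac xs\right\rfloor-\left\lfloor\frac{x-t}{s}\right\rfloor .
\]
The number $m_x$ counts the integers in $[0,t)$ congruent to $x$ modulo $s$. The sum $m_x+m_{x+t}+\cdots+m_{x+(j-1)t}$ equals $\lfloor j\rho\rfloor$ or $\lceil j\rho\rceil$.

We call the elements of $\Z_s$ {\em cells}. The {\em height} $f_r$ of a cell $r$ is the number of elements of $\beta$ congruent to $r$. In terms of heights, the $(s,t)$-cores with distinct parts are the integer solutions of
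\begin{equation}\label{abacus}
f_0=0,\qquad 0\le f_r\le f_{r-t}+m_r,\qquad f_rf_{r+1}=0\qquad(r\in\Z_s);
\end{equation}
see \cite[Section 3]{Par}.

A {\em monomer} is a single cell, and has length $1$. The {\em rod} of length $\ell$ starting at $x$ consists of the {\em left cells} $r_j=x+(j-1)t$ and the {\em right cells} $r_j+1$, for $1\le j\le\ell$. A {\em filling} of this rod is a sequence of integers $h_1,\ldots,h_\ell$ with
\begin{equation}\label{filling}
1\le h_1\le m_{r_1},\qquad m_{r_j}<h_j\le h_{j-1}+m_{r_j}\quad(2\le j\le\ell).
\end{equation}
A {\em tiling} is a set of monomers and rods that covers every cell exactly once. Runs of cells of positive height are represented by rectangles on a torus in a similar way in \cite{Ay1}.

\begin{lemma}\label{tiling}
The $(s,t)$-cores with distinct parts are in bijection with the tilings of $\Z_s$ in which $0$ is not a left cell and each rod carries a filling.
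\end{lemma}

\begin{proof}
Start a rod at each $r$ with $1\le f_r\le m_r$, continue it in steps of $t$ as long as the height of the next cell $x$ exceeds $m_x$, and fill it with the heights. Since $f_x>m_x$ implies $f_{x-t}>0$, and $f_0=0$, every cell of positive height is a left cell of exactly one rod. The right cells have height zero, so the rods are disjoint. Cover the other cells by monomers. Conversely, put the fillings on the left cells and zero elsewhere. This gives a solution of \eqref{abacus}.
\end{proof}

The next lemma is a form of the injectivity of the sweep map of \cite{ALW}, which is due to Thomas and Williams \cite{TW}. The idea of using Euclidean distance for such statements appears in \cite{MTW}.

\begin{lemma}\label{sweep}
Consider a closed walk in $\Z$ with distinct vertices. The list of its increments, sorted by their starting points, determines it up to translation.
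\end{lemma}

\begin{proof}
Let two walks have vertices $x_1<x_2<\cdots$ and $y_1<y_2<\cdots$, and the same list $e_1,e_2,\ldots$. There are cyclic permutations $\pi,\tau$ with $x_{\pi(i)}=x_i+e_i$ and $y_{\tau(i)}=y_i+e_i$. Then $x_{\pi(i)}-y_{\tau(i)}=x_i-y_i$. Squaring and summing gives $\sum x_{\pi(i)}y_{\tau(i)}=\sum x_iy_i$, so $\pi=\tau$ by the rearrangement inequality. Hence $x_i-y_i$ is invariant under $\pi$, and is constant.
\end{proof}

For an $(s,t)$-core with distinct parts, let $k$ be the number of rods and put
\[
u=|\beta\cap[0,s)|,\qquad v=|\beta\cap[0,t)|,\qquad V=s-2u,\qquad V'=t-2v .
\]
Thus there are $u$ left cells and $V$ monomers, $v=\sum_r\min(f_r,m_r)$, and $V'\ge0$. Let $N_{u,v}$ and $N_{u,v,k}$ count the partitions with the indicated parameters.

\begin{lemma}\label{code}
We have
\[
N_{u,v}\le t\binom{u+t-v}{u},\quad N_{u,v}\le t\binom{v+s-u}{v},\quad
N_{u,v,k}\le t\binom{k+V'}{k}\binom{u-k+v}{v}.
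\]
\end{lemma}

\begin{proof}
The set $A=\beta\cup\Z_{<0}$ is closed under subtracting $s$ and $t$. For $i\in\Z_n$, let $x_i$ be the least integer in the class $i$ that is not in $A$. If $x_i-s\in A$, then $x_{i+t}=x_i+t$, and otherwise $x_{i+t}=x_i-s$. So the steps $x_i\to x_{i+t}$ form a closed walk with $s$ up steps and $t$ down steps.

Call a step {\em active} if one of its ends is at least $n$. For $0\le i<n$ we have $x_i\ge n$ if and only if $i\in\beta$. Hence for $0\le i<s$ the step from $x_i$ is active exactly when $i\in\beta$, and for $s\le i<n$ exactly when $i-s\in\beta$. It follows that there are $u+v$ active steps, that the two steps at the vertex $x_0=0$ are inactive, and that the steps from $x_i$ and $x_{i+1}$ are never both active. The up steps start at the points $r+sf_r$ with $0\le r<s$. So $u$ of them are active; these start above $s$, and exactly $k$ of them start below $n$. The $v$ active down steps start above $n$.

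Now build the walk of $A\cup(A+1)$ in the same way. Its vertex in the class $i$ is $\max(x_i,x_{i-1}+1)$. By the last paragraph, its steps are the active steps, their translates by $1$, and {\em idle} steps with both ends in $[1,n]$. There are $V$ idle up steps, which start in $[1,s]$, and $V'$ idle down steps, which start in $(s,n]$.

Sort these steps by starting point, and write $U$ for up and $D$ for down. The idle up steps come first, the idle down steps precede the other down steps, and each active step is followed immediately by its translate. Delete the idle up steps and the translates. We are left with a word with $u$ letters $U$ and $t-v$ letters $D$, which has exactly $k$ letters $U$ in its first $k+V'$ places. The full list is recovered from this word by doubling every $U$, doubling each of the last $v$ letters $D$, and putting $V$ letters $U$ in front.

By Lemma \ref{sweep}, the word determines the second walk up to translation. Let $y\ge1$ be its lowest vertex. Then $[1,y)\subseteq\beta\cup(\beta+1)$, so $\beta$ contains all odd numbers in $[1,y)$. One of $s,t$ is odd and neither is in $\beta$, so $y\le t$. The word and $y$ determine the active steps, hence the heights. This proves the first and third bounds. The second follows by exchanging the roles of $s$ and $t$; the bound $y\le t$ is unchanged.
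\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{code} and Vandermonde's identity,
\begin{equation}\label{vand}
N_{u,v}^2\le t^2\binom{u+t-v}{u}\binom{v+s-u}{s-u}\le t^2B .
\end{equation}
There are at most $st$ pairs $(u,v)$.
\end{proof}

\section{Proof of Theorem \ref{thB}}

In this section $C$ and $\delta$ denote positive absolute constants that may change from line to line. All tilings of $\Z_s$ are those in which $0$ is not a left cell. Put
\[
p=s/n,\qquad q=t/n,\qquad \mu=(pq^\rho)^{-1},\qquad L=1+\log\rho .
\]
Then $B\le\mu^s\le(n+1)B$, $\log\mu\le2L$ and $\omega\ge1$. By Stirling's formula,
\begin{equation}\label{stirling}
\delta\mu^\ell\ell^{-1/2}\le\binom{\lfloor\ell\rho\rfloor+\ell}{\ell}\le C\mu^\ell\ell^{-1/2}\qquad(\ell\ge1).
\end{equation}
The map $(i,j)\mapsto i+jt$ identifies $\Z_s$ with $\Z^2/\Lambda$, where $\Lambda=\{(cs-bt,b):b,c\in\Z\}$. Call $(a,b)\in\Lambda$ {\em odd} or {\em even} according to the parity of $a$. We use Minkowski's second theorem in the following form. For a norm whose unit ball has area $\mathcal A$, the lattice $\Lambda$ has a basis with $\|\mathbf e_1\|\le\|\mathbf e_2\|$ and $\|\mathbf e_1\|\,\|\mathbf e_2\|\le4s/\mathcal A$.

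We first construct many partitions.

\begin{lemma}\label{lower}
We have $\log N\ge\frac12\log B-Cs/\omega-CL$.
\end{lemma}

\begin{proof}
Put $X=\min(s,\omega L/2)$ and $Y=\omega(1+\log\omega)/10$, and use the norm $\max(|a|/X,|b|/Y)$. If $1\le b<Y$, then $\omega\ge4$, and by comparing $b$ with $\sqrt\omega$ we get $b/(1+\log b)<\omega/2$. An odd vector with $b=0$ has $|a|\ge s$. So every odd vector has norm at least $1$. At least one of $\mathbf e_1,\mathbf e_2$ is odd. If $\mathbf e_1$ is even, then $\|\mathbf e_1\|\le s/(XY)$. Otherwise $\|\mathbf e_2\|\le s/(XY)$, and one of $\mathbf e_2$, $\mathbf e_1+\mathbf e_2$ is even. Thus $\Lambda$ has a primitive even vector $(a,b)=(cs-bt,b)$ with
\[
|a|\le 2s/Y,\qquad |b|\le2s/X\le 4s/(\omega L)+2 .
\]
Since $b$ and $c$ are not both even, $(b,c)\equiv(s,t)\pmod2$. It suffices to show that
\begin{equation}\label{stripes}
\log N\ge\left(\frac{s-|b|}2-1\right)\log\mu-Cs/\omega .
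\end{equation}
We may assume $|b|<s$, so that $a\ne0$.

Define a homomorphism $\chi:\Z_s\to\mathbb R/\Z$ by $\chi(r)=(s+b)r/(2s)$. Then $\chi(1)=\frac12+\frac b{2s}$ and $\chi(t)=-\frac a{2s}$. Let $I$ consist of the nonzero cells that $\chi$ sends into the arc $[0,\frac12-\frac{|b|}{2s})$. The set $I$ has no two consecutive cells, and $|I|\ge(s-|b|)/2-1$. In $s$ steps $r\to r+t$, the point $\chi(r)$ goes round the circle $|a|/2$ times. So $I$ splits into $\nu\le|a|/2+1\le|a|$ maximal runs of the form $r,r+t,r+2t,\ldots$.

Set $f_r=0$ outside $I$. On a run of length $\ell$, define the heights successively by $f_r=f_{r-t}+m_r-z_j$, where $r$ is the $j$th cell of the run. Here $z_1,\ldots,z_\ell$ are any nonnegative integers with $z_1+\cdots+z_j\le j\rho$ for all $j$. This gives solutions of \eqref{abacus}. Every nonnegative sequence with sum at most $\ell\rho$ has a cyclic shift satisfying these inequalities. By \eqref{stirling}, the run therefore admits at least $\delta\mu^\ell\ell^{-3/2}$ choices. By concavity of the logarithm,
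\[
\log N\ge|I|\log\mu-C\nu(1+\log(s/\nu)).
\]
The function $\nu(1+\log(s/\nu))$ increases on $(0,s]$, and $\nu\le\min(s,2s/Y)$. So the last term is $O(s/\omega)$, which proves \eqref{stripes}.
\end{proof}

For the opposite bound, let $K$ denote the number of tiles of a tiling, and put
\[
E=\sum_{\text{tiles}}(1+\log\ell),\qquad E_J=\sum_{\text{tiles with }\ell>J}(1+\log\ell),
\]
where $\ell$ is the length of the tile. We shall show that $E$ is always large, and that tilings with large $E$ contribute little.

\begin{lemma}\label{energy}
For every tiling and every odd $(a,b)\in\Lambda$,
\begin{equation}\label{loop}
s\le2|a|V+2\sum_{\rm tiles}\min(\ell,|b|).
\end{equation}
Consequently $LV+E\ge s/(2\omega)$.
\end{lemma}

\begin{proof}
A {\em string} is a monomer, the set of left cells of a rod, or the set of right cells of a rod. Assume $b\ge0$, and take a cell $x$. If $x,x+t,\ldots,x+bt$ are successive cells of one string, then $x$ and $x+bt=x-a$ are cells of the same type. Along consecutive cells containing no monomer, left and right cells alternate. Since $a$ is odd, one of the $|a|+1$ consecutive cells from $x$ to $x-a$ must then be a monomer. This happens for at most $2|a|V$ cells $x$. Every other $x$ is among the last $b$ cells of its string. This proves \eqref{loop}. The second assertion follows because $\min(\ell,b)\le(1+\log\ell)\,b/(1+\log b)$ for $b\ge1$.
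\end{proof}

Give the monomer at $x$ the weight $q^{m_x}$. Give the rod of length $\ell$ starting at $x$ the weight $w(x,\ell)$, equal to the number of solutions of \eqref{filling} times $\prod_{j=1}^\ell pq^{m_{r_j}}$. The weight $W(T)$ of a tiling $T$ is the product of the weights of its tiles.

\begin{lemma}\label{weights}
For all $x$ and $\ell$,
\[
q^{m_x}+\sum_{j\ge1}w(x,j)\le1,\qquad \frac14\le q^{m_x}\le\frac{11}{12},\qquad w(x,2)\ge\frac1{288},\qquad w(x,\ell)\le C\ell^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $z_1,z_2,\ldots$ be independent, with $\mathbb P(z_j=i)=pq^i$ for $i\ge0$. To a filling, with $h_0=0$, associate the event that $z_j=h_{j-1}+m_{r_j}-h_j$ for $j\le\ell$ and $z_{\ell+1}\ge h_\ell$. Its probability is $\prod_jpq^{m_{r_j}}$. These events are disjoint, since $z_{j+1}<h_j$ for $1\le j<\ell$, and each implies $z_1<m_x$. This proves the first inequality.

We have $q^{m_x}\ge q^{\rho+1}\ge\frac14$ and $pm_x\ge\frac13$. Rods of lengths $1$ and $2$ have $m_x$ and $\binom{m_x+1}2$ fillings. Hence $w(x,1)\ge\frac1{12}$ and $w(x,2)\ge\frac1{288}$, and so $q^{m_x}\le\frac{11}{12}$.

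Finally, put $S_j=j\rho-z_1-\cdots-z_j$. The Spitzer--Baxter identity \cite[Chapter XVIII]{Fel}, which holds for every real random walk, states that
\[
1+\sum_{\ell\ge1}y^\ell\,\mathbb E[q^{S_\ell};S_1,\ldots,S_\ell>0]=\exp\sum_{\ell\ge1}\frac{y^\ell}{\ell}\,\mathbb E[q^{S_\ell};S_\ell>0].
\]
Each allowed sequence $z_1,\ldots,z_\ell$ contributes $\mu^{-\ell}$ to these expectations. A filling gives $S_1,\ldots,S_\ell>0$, so $w(x,\ell)$ is at most $q^{-1}\le2$ times the coefficient of $y^\ell$ on the left. By \eqref{stirling}, the coefficient of $y^\ell$ in the exponent is at most $C\ell^{-3/2}$. The coefficient of $y^\ell$ in $(\sum_jj^{-3/2}y^j)^i$ is at most $i(\ell/i)^{-3/2}\zeta(3/2)^{i-1}$. Expanding the exponential gives the last inequality.
\end{proof}

\begin{lemma}\label{stream}
For every $\eta>0$ there are $J$ and $C_\eta$, depending only on $\eta$, such that for all $K$ and $0<z\le1$,
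\[
\sum_{T\text{ \rm with $K$ tiles}}W(T)\,z^Ve^{E_J/4}\le s^{C_\eta}\left(1-\frac{1-z}4+\eta\right)^K .
\]
\end{lemma}

\begin{proof}
Represent the cells by $1,\ldots,s$. A string of length $\ell$ starting at $x$ is followed by a string starting at $y\equiv x+\ell t$. Call $y-x$ its {\em jump}. The jumps form a closed walk through the starting points of all strings. Since $s$ is not a left cell, the two strings of a rod start at consecutive integers. Label each tile by its kind, its length and the jumps of its strings. By Lemma \ref{sweep}, a tiling is determined by its least starting point and its list of labels, sorted by starting point. Rods of a given length have at most four possible labels.

Cut $[1,s]$ into $O(J)$ intervals on which the functions $\lfloor(x+i+jt)/s\rfloor$, for $|i|\le1$ and $|j|\le J$, are constant. If a tile has length at most $J$, then its weight and label depend only on its kind, its length and the interval where it starts. Fix the least starting point and the number of tiles starting in each interval, in one of $s^{O(J)}$ ways. By Lemma \ref{weights}, the sum over the labels at any one place in the list is then at most
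\[
\max_x\,(zq^{m_x}+1-q^{m_x})+C\sum_{\ell>J}\ell^{-5/4}\le1-\frac{1-z}4+\eta
\]
for large $J$.
\end{proof}

We also consider tilings of subsets of $\Z^2$. There a rod is a rectangle of width $2$ and height $\ell$, and a tile with lower left cell $(i,j)$ is weighted as if it started at $i+jt$.

\begin{lemma}\label{planar}
There is an absolute constant $0<\kappa\le1$ such that, for every finite $\Omega\subset\Z^2$, the tilings of $\Omega$ with $K$ tiles have total weight at most $Ce^{-\kappa K}$.
\end{lemma}

\begin{proof}
Place the tiles one at a time, each at the leftmost free cell of the lowest unfinished row. Here a cell is {\em free} if it lies in $\Omega$ and is not yet covered. Call a monomer {\em forced} if the cell on its right is not free when it is placed. A {\em trap} consists of three successive tiles placed side by side, namely a rod of length $2$, a monomer and a rod of length $2$, such that the cell above the monomer is in $\Omega$. That cell must later be covered by a forced monomer.

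Let $\theta=\sqrt{11/12}$. Divide the weight of each forced monomer by $\theta$, and multiply the weight of each rod that completes a trap by $\theta$. This does not decrease the weight of any tiling of $\Omega$. By Lemma \ref{weights}, the new weights of the possible moves always add up to at most $1$. They add up to at most $1-\delta$ if the rod of length $2$ does not fit or would complete a trap.

Such a position can always be reached in at most three moves, whose weights are bounded below. Indeed, consider the rectangle of width $5$ and height $2$ whose lower left cell is the current cell. If it is free, place a rod of length $2$ and a monomer. Otherwise place monomers until the rod of length $2$ does not fit. So from any position the sequences of four moves have total new weight at most $1-\delta$, and the sequences of $K$ moves have total new weight at most $(1-\delta)^{\lfloor K/4\rfloor}$.
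\end{proof}

\begin{lemma}\label{torus}
There is an absolute constant $H$ such that, if $|a|+|b|\ge H$ for all nonzero $(a,b)\in\Lambda$, then $\sum_TW(T)e^{\delta E}\le s^C$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\kappa/20$, and take $J$ from Lemma \ref{stream} with $\eta=\varepsilon/16$. Note that $E\le(1+\log J)K+E_J$.

If $E_J>\varepsilon K$, then $e^{\delta E}\le e^{E_J/8}\le e^{E_J/4}e^{-\varepsilon K/8}$ for small $\delta$. These tilings contribute at most $s^C$, by Lemma \ref{stream} with $z=1$.

Now suppose $E_J\le\varepsilon K$, so that $E\le CK$. By Minkowski's theorem, $\Lambda$ has a basis of vectors of length at most $2s/H$. The integer points of the half-open parallelogram that they span form a set $\Pi$ of representatives for $\Z_s$. Let $\Gamma\subseteq\Z_s$ be the image of the points of $\Pi$ that have a neighbour outside $\Pi$. Then $|\Gamma|\le Cs/H$. For $y\in\Z_s$, let $\mathcal S$ be the set of tiles meeting $\Gamma+y$, and let $E(\mathcal S)$ be their contribution to $E$. Averaging over $y$, we find a $y$ with
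\[
E(\mathcal S)\le E_J+2J(1+\log J)K|\Gamma|/s\le2\varepsilon K,
\]
provided that $H$ is large.

Fix $y$. Every possible $\mathcal S$ is built by repeatedly choosing a tile through the first uncovered cell of $\Gamma+y$. A cell lies in one monomer and at most $2\ell$ rods of length $\ell$, and $e^{-4}(1+\sum_\ell2\ell^{-3})<1$. Hence $\sum_{\mathcal S}e^{-4E(\mathcal S)}\le1$, and at most $e^{8\varepsilon K}$ sets have $E(\mathcal S)\le2\varepsilon K$. Each of them has weight at most $1$ and at most $2\varepsilon K$ tiles. The other tiles avoid $\Gamma+y$, so they lift to a planar tiling of a subset of $\Pi+(y,0)$ determined by $\mathcal S$. By Lemma \ref{planar}, the tilings with $K$ tiles and $E_J\le\varepsilon K$ have total weight at most
\[
Cse^{8\varepsilon K}e^{-\kappa(1-2\varepsilon)K}\le Cse^{-\kappa K/2}.
\]
Since $E\le CK$, the lemma follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
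The right-hand inequality follows from Lemma \ref{lower}. For the other, consider a partition and its tiling. Let $M$ and $M_0$ be the sums of $m_r$ over the left cells and over the monomers. Then $W(T)$ is the sum of $p^uq^{M+M_0}$ over the partitions with tiling $T$. The difference $m_{r+1}-m_r$ is $1$ at one cell, $-1$ at one cell, and $0$ elsewhere. So $|2M+M_0-t|\le1$. Using $q^{m_r}\ge\frac14$ and $v\le M$, we get
\[
\mu^{-s/2}\le2\,p^uq^{M+M_0}(4p)^{V/2},\qquad \mu^{-s}\le2\,(p^uq^{M+M_0})(p^{s-u}q^v).
\]
Sum the first inequality over all partitions. In the second, take square roots, sum, and apply the Cauchy--Schwarz inequality. The second bound of Lemma \ref{code} shows that the sum of $p^{s-u}q^v$ over all partitions is at most $t^3$. We obtain
\begin{equation}\label{two}
N\mu^{-s/2}\le2\sum_TW(T)(4p)^{V/2},\qquad N^2\mu^{-s}\le2t^3\sum_TW(T).
\end{equation}
Let $(a,b)\in\Lambda$ be a nonzero vector with $|a|+|b|$ minimal. There are four cases.

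{\em Case 1: $\rho\ge64$.} Here $(4p)^{1/2}\le\frac12e^{-L/12}$. Lemma \ref{stream} with $z=\frac12$ and $\eta=\frac1{16}$ gives $\sum_TW(T)2^{-V}e^{\delta E}\le s^C$ for small $\delta$. The first part of \eqref{two} and Lemma \ref{energy} now give $N\le s^C\mu^{s/2}e^{-\delta s/\omega}$.

{\em Case 2: $\rho<64$ and $|a|+|b|\ge H$.} As $V\le E$ and $L$ is bounded, Lemma \ref{energy} gives $E\ge\delta s/\omega$. Apply Lemma \ref{torus} and the second part of \eqref{two}.

{\em Case 3: $\rho<64$, $|a|+|b|<H$ and $a$ is even.} An odd vector $(a',b')$ is not parallel to the primitive vector $(a,b)$. So $s\le|ab'-a'b|\le H\max(|a'|,|b'|)$. Hence $s/\omega\le C\log s$, and Theorem \ref{thA} suffices.

{\em Case 4: $\rho<64$, $|a|+|b|<H$ and $a$ is odd.} Put $\sigma=s/(20H)$. By \eqref{loop}, $V+k\ge10\sigma$.

Suppose first that $V+V'\ge\sigma$. The product of the binomial coefficients in \eqref{vand}, divided by $B$, is the probability that a hypergeometric variable with $s$ draws equals $u$. Its mean exceeds $u$ by $x=(tV+sV')/(2n)\ge\sigma/130$. By Hoeffding's inequality \cite{Hoe}, this probability is at most $e^{-2x^2/s}$. Thus $N_{u,v}^2\le t^2Be^{-\delta s}$.

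Otherwise $V'<\sigma$ and $k\ge9\sigma$. We have $\binom{k+V'}{k}p^{k/2}(1-\sqrt p)^{V'}\le1$ and $p<\frac12$. So the last two bounds of Lemma \ref{code} give
\[
N_{u,v,k}^2\,\mu^{-s}=(N_{u,v,k}\,p^uq^{t-v})(N_{u,v,k}\,p^{s-u}q^v)\le t^2\binom{k+V'}kp^kq^{V'}\le t^22^{V'-k/2}\le t^22^{-3\sigma}.
\]
Summing over $u,v,k$ gives $N\le t^CB^{1/2}e^{-\delta s}$, which is enough since $\omega\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The order of $\log B$ is $sL$, and $\log t=o(sL)$. By Theorem \ref{thB}, the stated relation holds if and only if $\omega L\to\infty$. If $\omega L$ is bounded along a subsequence, then so are $\rho$ and the minimizing $b$, $c$ and $|bt-cs|$. So infinitely many pairs lie on one line of the stated kind. Conversely, $\omega L$ is bounded along such a line.
\end{proof}

\section{Proof of Theorem \ref{thC}}

In this section $t=ms+d$, $D=|d|$ and $\mu_m=(m+1)^{m+1}/m^m$. Constants may depend on $m$ and $d$. The integer $s$ is large and odd. We have $m_r=m$ except at $D$ consecutive {\em special} cells, where $m_r=m+d/D$. These are $0,\ldots,D-1$ if $d>0$, and $-D,\ldots,-1$ if $d<0$. We shall see that a typical tiling has $D/2$ long rods, and that its other tiles lie close together.

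We begin by ignoring the special cells. Let $g_\ell$ be the number of solutions of \eqref{filling} when every $m_{r_j}$ is $m$. Such a filling ending in $h$ can be extended by $k$ more terms in
\begin{equation}\label{ballot}
G_k(h)=\frac{h}{(m+1)k+h}\binom{(m+1)k+h}{k}
\end{equation}
ways. This is the Fuss--Catalan ballot formula, which follows by induction from $G_k(h)-G_k(h-1)=G_{k-1}(h+m)$; see also \cite[Lemma 3]{Ay2}. Since $g_\ell=\sum_{h=1}^mG_{\ell-1}(h)$, there is an $\alpha>0$ with
\[
w_\ell:=g_\ell\mu_m^{-\ell}\sim\alpha\ell^{-3/2}.
\]

\begin{lemma}\label{special}
A rod of length $\ell$ in a tiling has $O(g_\ell)$ fillings. Fix $\varepsilon>0$. If $r_j$ is its only special left cell and $\varepsilon\ell\le j\le(1-\varepsilon)\ell$, then it has $((1+1/m)^{d/D}+o(1))g_\ell$ fillings, uniformly as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Replace $h_j$ by $h_j+D+1-\sum_{i\le j}(m_{r_i}-m)$. This shows that there are at most $\sum_{h=1}^{m+D+1}G_{\ell-1}(h)=O(g_\ell)$ fillings.

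In the second situation, the ratio of the number of fillings to $g_\ell$ is the average of $G_{\ell-j}(h_j+d/D)/G_{\ell-j}(h_j)$ over the fillings counted by $g_\ell$. By \eqref{ballot},
\[
\frac{G_k(h+1)}{G_k(h)}=\frac{h+1}h\cdot\frac{(m+1)k+h}{mk+h+1}.
\]
This lies in $[1,4]$, and tends to $1+1/m$ when $h\to\infty$ and $h/k\to0$. For fixed $h$, the proportion of fillings with $h_j=h$ is at most $g_jG_{\ell-j}(h)/g_\ell=O(\ell^{-3/2})$. In the proof of Lemma \ref{weights}, take every $m_r$ equal to $m$ and $p=1/(m+1)$. Then $h_j$ is a sum of $j$ independent centred geometric variables, and each filling has probability $\mu_m^{-\ell}$. By Chernoff's bound, the proportion with $h_j>\ell^{2/3}$ is at most $e^{-\delta\ell^{1/3}}/w_\ell=o(1)$. The result follows.
\end{proof}

Let $W_0(T)$ be the weight obtained by giving each rod the weight $w_\ell$ and each monomer the weight $\gamma=\mu_m^{-1/2}$. For the moment we allow $0$ to be a left cell. The proof of Lemma \ref{weights} gives $\sum w_\ell\le1-(\frac m{m+1})^m$. Since $(1+1/m)^m\le m+1$, we get
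\begin{equation}\label{mass}
\gamma+\sum_\ell w_\ell\le1,\quad\text{with strict inequality if }m\ge2.
\end{equation}
When working with $W_0$ we may assume $d=D$, by reflecting $\Z_s$. We then view tilings of $\Z_s$ as $s$-periodic tilings of $\Z$, with rods $\{x+jD,\ x+1+jD:0\le j<\ell\}$. The {\em parity} of a rod is that of its left cells. The residue classes modulo $D$ will be called {\em lanes}.

A {\em junction} is a tiling of $\Z$, taken up to translation, by finitely many finite tiles, $D/2$ rods of one parity that are infinite to the left, and $D/2$ rods of the other parity that are infinite to the right. Its weight is the product of the weights of its finite tiles. Let $Z$ be the total weight of all junctions. Then $Z>0$, since there is a junction whose only finite tile is a monomer. For large odd $s$, a junction can be {\em closed up} to a tiling of $\Z_s$: repeat it with period $s$, and join the infinite rods that face each other. This produces $D/2$ rods of length $s/D+O(1)$. If we fix finitely many junctions and take all $s$ translates of each, the resulting tilings are distinct for large $s$.

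\begin{lemma}\label{junction}
We have $\sum_TW_0(T)=O(s^{1-3D/4})$. For every $\varepsilon>0$ there is a finite set of junctions such that, for large $s$, the tilings not obtained from them have total weight at most $\varepsilon s^{1-3D/4}$.
\end{lemma}

\begin{proof}
We first cut the tiling open. Suppose it has $K$ tiles per period. We claim that for some $x$, all tiles starting before $x$ end before $x+D^2(K+1)$. This is clear if $D(K+1)\ge s$. Otherwise, suppose that for every $x$ some rod violates the condition. The interval $[x+1,x+D(K+1)]$ contains $D$ consecutive cells with no monomer. Left and right cells alternate there, and any rod violating the condition for $x$ or for $x+1$ has a left cell there. So all violating rods have the same parity. This is impossible, because translation by $s$ changes the parity.

For such an $x$, let $\Omega$ be the union of the tiles starting in $[x,x+s)$. It meets each lane in $s/D+O(K)$ successive cells. Up to translation by $s$, there are $O(sK^D)$ possibilities for $(x,\Omega)$, and the tiling of $\Omega$ determines $T$.

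Tile $\Omega$ by always covering its least free cell $y$. From any position, the sequences of $D$ moves have total weight at most $1-\delta$. For $m\ge2$ this follows from \eqref{mass}. For $m=1$ we have $D\ge4$, and it suffices to name a sequence of at most $D$ tiles, each of length at most $2$, that does not fit. If one of $y+1,\ldots,y+D-1$ is not free, let $y+j$ be the first, and take $j-1$ monomers followed by a rod. Otherwise take a rod of length $2$, then $D-3$ monomers, then a rod.

Let $n_i$ be the number of free cells in lane $i$, and put $\Phi=\prod_i(1+n_i/n_0)^{-3/4}$, where $n_0$ is a large constant. Multiply the weight of each move by the factor by which it increases $\Phi$. For a rod, this factor is at most the mean of $(\nu/(\nu-\ell))^{3/2}$ over its two lanes, where $\nu=n_i+n_0$. Since $\nu/(\ell(\nu-\ell))=1/\ell+1/(\nu-\ell)$, we have
\begin{equation}\label{middle}
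\sum_{R\le\ell\le\nu-R}w_\ell\left(\frac{\nu}{\nu-\ell}\right)^{3/2}=O(R^{-1/2})
\end{equation}
uniformly in $\nu$. So the moves of length at least $\sqrt{n_0}$ have total new weight $O(n_0^{-1/4})$. The weights of shorter moves grow by a factor $1+O(n_0^{-1/2})$. Fix $n_0$ so large that the sequences of $D$ moves have total new weight at most $1-\delta/2$. Then, from any position, the sequences of $K$ moves have total new weight $O(\theta^K)$ for some $\theta<1$.

Initially $\Phi=O((K/s)^{3D/4})$, and at the end $\Phi=1$. Hence the tilings of $\Z_s$ with $K$ tiles have total weight $O(K^{2D}\theta^Ks^{1-3D/4})$. This proves the first assertion.

Call a move {\em intermediate} if it places a rod of length at least $R$ and leaves at least $R$ free cells in both of its lanes. By \eqref{middle}, the tilings with $K$ tiles that use such a move have total weight $O(R^{-1/2}K^{2D+1}\theta^Ks^{1-3D/4})$. Choose $K_0$ and $R$ so that the tilings with $K>K_0$ or with an intermediate move have total weight at most $\varepsilon s^{1-3D/4}$.

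In any other tiling, for large $s$, each lane of $\Omega$ contains a rod of length at least $R$. The first such rod starts within a bounded distance of $x$. It is not intermediate, so it ends within a bounded distance of $x+s$. There are $D/2$ of these rods, and the other tiles lie within a bounded distance of $x$ modulo $s$. Since $s$ is odd, the tiling is obtained by closing up one of finitely many junctions.
\end{proof}

\begin{lemma}\label{four}
For $m=1$ and $D=4$, we have $Z=96\pi^2/((21\pi-64)(64-19\pi))$.
\end{lemma}

\begin{proof}
Here $\gamma=\frac12$ and $w_\ell=c_{\ell-1}4^{-\ell}$, where $c_j$ is the $j$th Catalan number. The tilings of the cells of a rod of length $j$ have total weight
\[
a_j=[y^j]\Big(1-y/4-\sum_\ell w_\ell y^\ell\Big)^{-1}=c_{j+1}4^{-j},\qquad\text{and}\qquad\sum_{j\ge0}a_j=4.
\]
Cut a tiling at every point not spanned by a tile. Since $D=4$, rods with overlapping spans have the same parity. So each finite piece is either a monomer, or a block of even length that begins with a rod and has all its rods of one parity. Let $I$ be the total weight of these blocks. Let $U$ be the total weight of the tilings of the intervals $[0,2j)$, $j\ge0$, in which all rods are even. Counting by pieces and by pairs of lanes gives
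\[
U=\frac1{1-I-1/4}=\sum_{j\ge0}(a_j^2+a_ja_{j+1})=\frac{512}{3\pi}-52 .
\]
The last step uses $\sum c_j^216^{-j}=16/\pi-4$ and $\sum c_jc_{j+1}16^{-j}=8-64/(3\pi)$. These follow from Gauss's values ${}_2F_1(-\frac12,-\frac12;1;1)=4/\pi$ and ${}_2F_1(-\frac12,\frac12;2;1)=8/(3\pi)$.

The tilings of $(-\infty,0)$ with two infinite rods and all rods even have total weight $(\sum a_j)^2=16$. Cutting them at the first cut point shows that the possible left-infinite pieces have total weight $16/U$. The same holds on the right. A junction consists of two such pieces and a sequence of finite pieces, an odd number of which are monomers. Therefore
\[
Z=\Big(\frac{16}U\Big)^2\frac{1/2}{(1-I)^2-1/4}=\frac{2048}{(4-U)(4+3U)},
\]
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Lemma \ref{tiling}, $N\mu_m^{-s/2}=\sum_TW_0(T)\xi(T)$. Here $\xi(T)=0$ if $0$ is a left cell. Otherwise $\xi(T)$ is the product, over the rods, of the number of fillings divided by $g_\ell$. At most $D$ rods have a special left cell, so $\xi$ is bounded by Lemma \ref{special}.

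A fixed junction of weight $z$ gives $s$ tilings, each with $W_0\sim z(\alpha(s/D)^{-3/2})^{D/2}$. The first assertion of Lemma \ref{junction} therefore gives $Z<\infty$. Consider the translates in which the junction is at distance at least $\varepsilon s$ from $0$. In every second one, $0$ is a left cell. In the others, each of the $D/2$ long rods has exactly one special left cell, so $\xi\to(1+1/m)^{d/2}$ by Lemma \ref{special}. Letting $\varepsilon\to0$ and using the second assertion of Lemma \ref{junction}, we obtain the theorem with
\begin{equation}\label{const}
C_{m,d}=\frac Z2\Big(1+\frac1m\Big)^{d/2}\big(\alpha D^{3/2}\big)^{D/2}.
\end{equation}
For $m=1$ we have $\alpha=1/(4\sqrt\pi)$. So $C_{1,4}=8Z/\pi$, and Lemma \ref{four} gives its value.
\end{proof}

\section{Proof of Theorem \ref{thD}}

We show that parallel diagonals of a D-finite series have only finitely many growth rates, while those of $N(s,t)$ have infinitely many.

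\begin{lemma}\label{radii}
Let $F(x,y)=\sum a(s,t)x^sy^t$ be D-finite and convergent near the origin. As $d$ ranges over the positive integers, the radius of convergence $R_d$ of $\sum_{s\equiv1\ ({\rm mod}\ d)}a(s,s+d)z^s$ takes only finitely many values.
\end{lemma}

\begin{proof}
A basis for the span of the derivatives of $F$ satisfies a first-order linear differential system with rational coefficients. So there is a nonzero squarefree polynomial $P(z,w)$, divisible by $zw$, such that $F(z/w,w)$ continues analytically along every path on which $P\ne0$. Let $\Sigma$ be the finite set of zeros of the leading coefficient and the discriminant of $P$ with respect to $w$. For a suitable small circle and small $z$,
\[
F_d(z):=\sum_sa(s,s+d)z^s=\frac1{2\pi i}\oint F(z/w,w)\,\frac{dw}{w^{d+1}} .
\]
As $z$ moves in $\mathbb C\setminus\Sigma$, the roots of $P(z,\cdot)$ stay finite and distinct, so the contour can be deformed to avoid them. Thus $F_d$ continues along every path avoiding $\Sigma$. The series in the lemma is a linear combination of the functions $F_d(\zeta z)$ with $\zeta^d=1$. So $R_d$ is infinite or equals the modulus of a point of $\Sigma$.
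\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Suppose that such a series exists. Fix an odd $d\ge1$, put $t=s+d$, and let $s\to\infty$ with $s\equiv1\pmod d$. Then $bt-cs=(b-c)s+bd$, so for large $s$ the minimum defining $\omega$ is attained at $b=c=1$, and $\omega\to d+1$. Since $\log B\sim2s\log2$, Theorem \ref{thB} gives
\[
\tfrac12e^{\delta/(d+1)}\le R_d\le\tfrac12e^{C/(d+1)}
\]
with absolute constants $\delta,C>0$. So for odd $d$ the radii $R_d$ exceed $\frac12$ and tend to $\frac12$. This contradicts Lemma \ref{radii}.
\end{proof}

\end{document}
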